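\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CC{{\mathcal C}}
\def\CP{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Incidence bounds for complex algebraic curves by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solymosi and de Zeeuw bounded the number of incidences between algebraic curves in $\C^2$ and a Cartesian product $A\times B$, using polynomial partitioning and real algebraic geometry in $\R^4$.
We give a short, self-contained proof that uses only linear algebra and the minimization of a determinant.
It yields explicit constants, lowers the dependence on the degree, and removes the logarithmic term.
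The idea is to replace the cell decomposition by vectors of monomials, rescaled as in Forster's theorem.
With one more step, the method gives the Pach--Sharir bound for arbitrary point sets in $\C^2$, with no $\varepsilon$ in the exponent.
\end{abstract}

\section{Introduction}

The classical proofs of incidence bounds cut the real plane into pieces, and this makes them hard to carry over to $\C^2$, which a complex curve does not separate.
Write $I(\CP,\CC):=\{(p,C)\in\CP\times\CC: p\in C\}$ for the set of incidences between points $\CP$ and curves $\CC$.
For real lines, Szemer\'edi and Trotter \cite{SzT} proved
\[|I(\CP,\CC)|=O\left(|\CP|^{2/3}|\CC|^{2/3}+|\CP|+|\CC|\right),\]
and T\'oth \cite{T} and Zahl \cite{Z} proved the same for complex lines.
Pach and Sharir \cite{PS} extended the real bound to curves with a bounded number of degrees of freedom.
The complex versions in \cite{SoT,Z} require transversality, and that of Sheffer, Szab\'o, and Zahl \cite{SSZ} loses a factor $|\CP|^\varepsilon$.

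Solymosi and de Zeeuw \cite{SdZ} avoided both drawbacks when $\CP=A\times B$ with $|A|=|B|$.
Their main result \cite[Theorem 1]{SdZ} says that if the curves have degree at most $d$, and at most $M$ of them pass through any two points of $\CP$, then
\begin{equation}\label{eq:SdZ}
|I(\CP,\CC)|=O\left(d^{4/3}M^{1/3}|\CP|^{2/3}|\CC|^{2/3}+M(\log M+\log d)|\CP|+d^4|\CC|\right).
\end{equation}
This is the incidence bound behind the Elekes--Szab\'o theorem of \cite{RSZ}.
Its proof treats the curves as surfaces in $\R^4$.
Each factor $\R^2$ is partitioned by the method of Guth and Katz \cite{GK}, the partitioning curves are partitioned again, and cells of three different dimensions are counted with a theorem of Barone and Basu \cite{BB}.
Axis-parallel lines, common components, and extreme values of $|\CC|$ are then handled separately.

Recently, Lewko \cite{L} and Miao and Xie \cite{MX} found algebraic proofs of the bound for lines, based on interpolation and multiplicities, which also work in positive characteristic; see Yu \cite{Y} for a comparison.
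Le Quang-Ham \cite{Q} extended Lewko's method to two-parameter algebraic families of curves, through a detailed study of their singularities and shared components.
These results do not give \eqref{eq:SdZ}, where the curves need not belong to such a family.

We give a short proof of the following statement, which implies \eqref{eq:SdZ} for all values of the parameters.

\begin{theorem}\label{thm:intro}
Let $\CP=A\times B$, where $A,B\subset\C$ are finite sets of equal size.
Suppose that $\CC$ is a finite set of algebraic curves in $\C^2$ of degree at most $d$, and that no two points of $\CP$ lie together on more than $M$ of the curves.
Then
\[|I(\CP,\CC)|\le 3\,d^{2/3}M^{1/3}|\CP|^{2/3}|\CC|^{2/3}+2d|\CC|.\]
\end{theorem}

We attach a unit vector to each point, so that the vectors are nearly orthogonal on average, while those along any one curve span a space of small dimension.
A curve with many points must then contain many correlated pairs, and each pair is used by at most $M$ curves.
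No partition, topology, or B\'ezout inequality is needed, and singular, reducible, or overlapping curves need no special treatment.
The proof bypasses the intermediate bound for real surfaces in \cite[Section 4]{SdZ}, which we do not reprove.

The two tools from linear algebra are known, and we prove both in full.
One is a standard rank inequality (see \cite{A}).
The other is the rescaling theorem of Forster \cite{F} and Barthe \cite{B}.
Combining a rescaling with the rank inequality is the strategy of Barak, Dvir, Wigderson, and Yehudayoff \cite{BDWY} for Sylvester--Gallai problems over $\C$, and Barthe's theorem has been used for related problems in \cite{DSW,DH}.
What appears to be new is that these tools, applied to vectors of monomials, do the work of a cell decomposition.

Section \ref{sec:warmup} motivates the proof with a real example, and Section \ref{sec:tools} proves three short lemmas.
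We prove the main bound in Section \ref{sec:main} and deduce Theorem \ref{thm:intro} in Section \ref{sec:cor}.
Section \ref{sec:general}, which is not needed for Theorem \ref{thm:intro}, removes the product assumption and the $\varepsilon$ from \cite{SSZ}.

\section{Warmup: Increasing curves in \texorpdfstring{$\R^2$}{the real plane}}\label{sec:warmup}

We first recall the grid argument for real products (compare \cite[Section 2]{SdZ}) in its easiest case.
Let $A,B\subset\R$ have sizes divisible by $k$, and let $\CC$ consist of graphs of increasing functions, at most $M$ of which pass through any two points of $\CP=A\times B$.
Splitting each of $A$ and $B$ into $k$ equal consecutive blocks splits $\CP$ into $k^2$ cells.
A curve has points in fewer than $2k$ cells, so its number of points is at most $2k$ plus the number of ordered pairs of distinct points on it that share a cell.
Summing over the curves gives
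\[|I(\CP,\CC)|\le 2k|\CC|+M\left(\frac{|\CP|^2}{k^2}-|\CP|\right).\]

Now number the cells, and give each point $p$ of the $i$th cell the $i$th standard basis vector $z_p\in\R^{k^2}$.
The argument used two facts: the sum of $|\ip{z_p}{z_q}|^2$ over all $p,q\in\CP$ is $|\CP|^2/k^2$, and the vectors on a curve span a space of dimension at most $2k$.
Neither fact mentions cells.
We will construct unit vectors with the same two properties for complex algebraic curves, with $2dk$ in place of $2k$.

\section{Definitions and tools}\label{sec:tools}

\subsection{Definitions}
The parameters $d$, $M$, and $k$ are positive integers, and point sets are nonempty.
Following \cite{SdZ}, a \emph{curve of degree at most $d$} is the union of the zero set $Z(g)$ of a nonconstant $g\in\C[x,y]$ and at most $d-\deg g$ further points.
Multiplying $g$ by a linear factor for each further point, we see that \emph{some nonzero polynomial of degree at most $d$ vanishes on the curve}.
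This is the only property of curves used for Theorem \ref{thm:intro}.

We give $\C^k$ its standard Hermitian inner product and write $v^*$ for the conjugate transpose of a column vector $v$.
The tensor product $u\otimes w:=(u_iw_j)_{i,j}\in\C^{k^2}$ satisfies $\ip{u\otimes w}{u'\otimes w'}=\ip{u}{u'}\ip{w}{w'}$.
For $a,b\in\C$ we define the \emph{monomial vectors}
\[m(a):=(1,a,\dots,a^{k-1})\in\C^k,\qquad \nu(a,b):=m(a)\otimes m(b)=(a^ib^j)_{0\le i,j<k}.\]

\subsection{Dimension bounds}

\begin{lemma}\label{lem:curve}
If $C$ is a curve of degree at most $d$, then the vectors $\nu(p)$ with $p\in C$ span a space of dimension at most $2dk$.
\end{lemma}
\begin{proof}
If $k\le d$, then the whole space has dimension $k^2\le 2dk$.
Otherwise, take a nonzero $g$ of degree at most $d$ that vanishes on $C$.
The polynomials $x^iy^jg$ with $0\le i,j<k-d$ are linearly independent, have degree less than $k$ in each variable, and vanish on $C$.
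Their coefficients give $(k-d)^2$ independent linear equations satisfied by every $\nu(p)$ with $p\in C$.
So the dimension is at most $k^2-(k-d)^2\le 2dk$.
\end{proof}

\begin{lemma}[Rank inequality]\label{lem:rank}
If unit vectors $z_1,\dots,z_n$ span a space of dimension at most $\rho>0$, then
\[\sum_{i,j}|\ip{z_i}{z_j}|^2\ge\frac{n^2}{\rho},\qquad\text{and hence}\qquad n\le\rho+\sum_{i\ne j}|\ip{z_i}{z_j}|^2.\]
\end{lemma}
\begin{proof}
The Hermitian matrix $(\ip{z_i}{z_j})_{i,j}$ has at most $\rho$ nonzero eigenvalues.
Their sum is $n$, and the sum of their squares is $\sum_{i,j}|\ip{z_i}{z_j}|^2$, so Cauchy--Schwarz gives the first inequality.
For the second, use $n^2/\rho\ge 2n-\rho$ and subtract the $n$ diagonal terms.
\end{proof}

\subsection{Rescaling}
The next lemma is Forster's theorem \cite{F}, stated over $\C$.
The proof by minimizing a determinant goes back to Barthe \cite{B}.

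\begin{lemma}[Rescaling]\label{lem:scale}
Let $n\ge k$, and suppose that any $k$ of the vectors $v_1,\dots,v_n\in\C^k$ are linearly independent.
Then there are an invertible matrix $L$ and numbers $\lambda_i>0$ such that the $u_i:=\lambda_iLv_i$ are unit vectors with
\[\sum_{i,j}|\ip{u_i}{u_j}|^2=\frac{n^2}{k}.\]
\end{lemma}
\begin{proof}
For $t\in\R^n$, consider the positive definite matrix $X(t):=\sum_i e^{t_i}v_iv_i^*$.
By the Cauchy--Binet formula,
\[\det X(t)=\sum_{|J|=k}c_J\exp\Big(\sum_{i\in J}t_i\Big),\qquad\text{where } c_J:=|\det(v_i)_{i\in J}|^2>0.\]
We claim that $\det X(t)$ attains a minimum on the hyperplane $\sum_i t_i=0$.
If $n=k$, it is constant there.
If $n>k$ and $J$ indexes the $k$ largest coordinates of a point $t$ of the hyperplane, then
\[n\sum_{i\in J}t_i=\sum_{i\in J,\ j\notin J}(t_i-t_j)\ge\max_i t_i-\min_i t_i\ge\max_i|t_i|.\]
Thus $\det X(t)\to\infty$ as $\|t\|\to\infty$ in the hyperplane, which proves the claim.

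Fix a minimizing $t$ and write $X:=X(t)$.
By Lagrange multipliers, the $n$ partial derivatives
\[\frac{\partial}{\partial t_i}\log\det X=\tr\left(X^{-1}e^{t_i}v_iv_i^*\right)=e^{t_i}\|X^{-1/2}v_i\|^2\]
are equal.
They add up to $\tr(X^{-1}X)=k$, so each is $k/n$.
Hence the vectors $u_i:=(ne^{t_i}/k)^{1/2}X^{-1/2}v_i$ have length one, and
\[\sum_i u_iu_i^*=\frac nk X^{-1/2}XX^{-1/2}=\frac nk\Id.\]
Multiplying by $u_j^*$ on the left and $u_j$ on the right gives $\sum_i|\ip{u_i}{u_j}|^2=n/k$, and we sum over $j$.
\end{proof}

\section{Main bound for curves in \texorpdfstring{$\C^2$}{the complex plane}}\label{sec:main}

We now prove the complex analogue of the inequality in Section \ref{sec:warmup}.
At no extra cost, we allow sets of different sizes and any subset of the incidences.

\begin{theorem}\label{thm:main}
Let $A,B\subset\C$ be finite, let $\CP=A\times B$, and let $\CC$ be a finite set of curves of degree at most $d$.
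Let $I\subset I(\CP,\CC)$, and suppose that for any distinct $p,q\in\CP$ at most $M$ curves $C$ satisfy $(p,C),(q,C)\in I$.
Then for every integer $k$ with $1\le k\le\min(|A|,|B|)$,
\[|I|\le 2dk|\CC|+M\left(\frac{|\CP|^2}{k^2}-|\CP|\right).\]
\end{theorem}
\begin{proof}
\emph{Vectors.}
By the Vandermonde determinant, any $k$ distinct vectors $m(a)$ are linearly independent.
Applying Lemma \ref{lem:scale} once for $A$ and once for $B$, we get unit vectors $u_a=\lambda_aLm(a)$ for $a\in A$ and $w_b=\lambda'_bL'm(b)$ for $b\in B$.
To the point $p=(a,b)$ we attach the unit vector $z_p:=u_a\otimes w_b$.
Then
\begin{equation}\label{eq:total}
\sum_{p,q\in\CP}|\ip{z_p}{z_q}|^2
=\sum_{a,a'\in A}|\ip{u_a}{u_{a'}}|^2\sum_{b,b'\in B}|\ip{w_b}{w_{b'}}|^2
=\frac{|A|^2}{k}\cdot\frac{|B|^2}{k}=\frac{|\CP|^2}{k^2}.
\end{equation}

\emph{Curves.}
For $C\in\CC$, put $T_C:=\{p:(p,C)\in I\}$.
Each $z_p$ is a scalar multiple of $(L\otimes L')\nu(p)$, so by Lemma \ref{lem:curve} the vectors $z_p$ with $p\in T_C$ span a space of dimension at most $2dk$.
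Lemma \ref{lem:rank} gives
\[|T_C|\le 2dk+\sum_{\substack{p,q\in T_C\\ p\ne q}}|\ip{z_p}{z_q}|^2.\]

\emph{Counting.}
Sum this inequality over $C\in\CC$.
Each ordered pair of distinct points occurs at most $M$ times, so by \eqref{eq:total},
\[|I|\le 2dk|\CC|+M\sum_{\substack{p,q\in\CP\\ p\ne q}}|\ip{z_p}{z_q}|^2=2dk|\CC|+M\left(\frac{|\CP|^2}{k^2}-|\CP|\right).\qedhere\]
\end{proof}

\section{Corollary for Cartesian products}\label{sec:cor}

It remains to choose $k$.
Theorem \ref{thm:intro} is the case $|A|=|B|$, $I=I(\CP,\CC)$ of the following statement.

\begin{corollary}\label{cor:product}
In the setting of Theorem \ref{thm:main}, suppose either that $|A|=|B|$, or that $|A|\le|B|$ and $d|\CC|\ge M|B|^2/|A|$.
Then
\[|I|\le 3\,d^{2/3}M^{1/3}|\CP|^{2/3}|\CC|^{2/3}+2d|\CC|.\]
\end{corollary}
\begin{proof}
We may assume that $\CC$ is nonempty.
Define $r>0$ by $r^3=M|\CP|^2/(d|\CC|)$, so that
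\[dr|\CC|=\frac{M|\CP|^2}{r^2}=d^{2/3}M^{1/3}|\CP|^{2/3}|\CC|^{2/3}.\]
If $r\le|A|$, then Theorem \ref{thm:main} with $k=\lceil r\rceil$ gives $|I|\le 2d(r+1)|\CC|+M|\CP|^2/r^2$, which is the stated bound.
If $r>|A|$, then $d|\CC|<M|B|^2/|A|$, so $|A|=|B|$.
We take $k=|A|$.
The second term in Theorem \ref{thm:main} is then zero, and $|I|\le 2dr|\CC|$.
\end{proof}

\section{Extension to arbitrary point sets}\label{sec:general}

The product structure served only to put the monomial vectors in general position.
Without it, we can still rescale the vectors after setting aside some points that lie on a curve of low degree.
This gives the Pach--Sharir bound in $\C^2$.

\begin{theorem}\label{thm:general}
Let $s\ge2$, let $\CP\subset\C^2$ be finite, and let $\CC$ be a finite set of curves of degree at most $d$.
If no $s$ points of $\CP$ lie together on more than $M$ of the curves, then
\[|I(\CP,\CC)|=O_s\left(M^{\frac1{2s-1}}|\CP|^{\frac s{2s-1}}(d|\CC|)^{\frac{2s-2}{2s-1}}+M|\CP|+d|\CC|\right).\]
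\end{theorem}

We need a one-sided variant of Barthe's criterion \cite{B} for vectors that are not in general position.

\begin{lemma}\label{lem:scale2}
Let $K>0$, and let $(v_p)_{p\in R}$ be finitely many vectors in $\C^D$ such that, for every nonempty $S\subset R$, the span of $(v_p)_{p\in S}$ has dimension greater than $|S|/K$.
Then there are an invertible matrix $L$ and numbers $\lambda_p>0$ such that the $z_p:=\lambda_pLv_p$ are unit vectors with $\sum_{q\in R}|\ip{z_p}{z_q}|^2\le K$ for every $p\in R$.
\end{lemma}
\begin{proof}
For $t\in\R^R$, put
\[X(t):=\Id+\sum_p e^{t_p}v_pv_p^*,\qquad F(t):=\log\det X(t)-\frac1K\sum_p t_p.\]
By Cauchy--Binet, $\det X(t)=\sum_J c_J\exp(\sum_{p\in J}t_p)$, where $J$ ranges over the index sets of linearly independent subfamilies (including the empty one), and every $c_J$ is positive.
Let $c:=\min_J c_J$.
Choose $\varepsilon>0$ such that every $(v_p)_{p\in S}$ spans a space of dimension at least $(1/K+\varepsilon)|S|$.

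Given $t$, go through the $p$ with $t_p>0$ in decreasing order of $t_p$, and put $p$ into $J$ if $v_p$ is not in the span of the earlier vectors.
For $y\ge0$, let $S_y:=\{p:t_p>y\}$.
Then $J\cap S_y$ indexes a basis of the span of $(v_p)_{p\in S_y}$, so
\[\sum_{p\in J}t_p=\int_0^\infty|J\cap S_y|\,dy\ge\Big(\frac1K+\varepsilon\Big)\int_0^\infty|S_y|\,dy=\Big(\frac1K+\varepsilon\Big)\sum_{t_p>0}t_p.\]
It follows that $F(t)\ge\log c+\min(\varepsilon,1/K)\sum_p|t_p|$, so $F$ attains a minimum.
Its partial derivatives vanish there, which means that $e^{t_p}\|X^{-1/2}v_p\|^2=1/K$ for all $p$.
The vectors $z_p:=(Ke^{t_p})^{1/2}X^{-1/2}v_p$ therefore have length one, and $\sum_q z_qz_q^*=K(\Id-X^{-1})$.
Hence $\sum_q|\ip{z_p}{z_q}|^2=K(1-z_p^*X^{-1}z_p)\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $\CC$ is nonempty.
Isolated points of the curves account for at most $d|\CC|$ incidences, and we discard them.
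Fix a positive integer $k$ and put $K:=2|\CP|/k^2$.
For $S\subset\CP$, let $\rk(S)$ be the dimension of the span of $\nu(S)$.

\medskip
\emph{Splitting the points.}
As is usual for vectors not in general position (see for instance \cite{DKT}), we separate a dense subspace.
Among the sets $Q\subset\CP$ that maximize $|Q|-K\rk(Q)$, choose one of largest size.
Comparison with the empty set gives $\rk(Q)\le|Q|/K<k^2$, so some nonzero polynomial $f$ of degree less than $k$ in each variable vanishes on $Q$.
For every nonempty subset $S$ of $R:=\CP\setminus Q$, comparison with $Q\cup S$ gives
\[\rk(Q\cup S)-\rk(Q)>|S|/K.\]
Thus Lemma \ref{lem:scale2} applies to the images of the vectors $\nu(p)$, $p\in R$, in the quotient of $\C^{k^2}$ by the span of $\nu(Q)$.
We obtain unit vectors $z_p$ for $p\in R$, and we write $W(p,q):=|\ip{z_p}{z_q}|^2\in[0,1]$.
By Lemma \ref{lem:curve}, the $z_p$ on any one curve span a space of dimension at most $2dk$.

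\medskip
\emph{Incidences in $R$.}
Call an incidence $(p,C)$ with $p\in R$ \emph{light} if the sum of $W(p,q)$ over $q\in(C\cap R)\setminus\{p\}$ is less than $s-1$, and \emph{heavy} otherwise.
If $T$ is the set of points that form a light incidence with $C$, then Lemma \ref{lem:rank} gives
\[\frac{|T|^2}{2dk}\le\sum_{p,q\in T}W(p,q)\le s|T|.\]
So there are at most $2sdk|\CC|$ light incidences.

For a heavy incidence $(p,C)$ we have
\[\sum_{q_1,\dots,q_{s-1}}W(p,q_1)\cdots W(p,q_{s-1})\ge1,\]
where the sum is over tuples of distinct points of $(C\cap R)\setminus\{p\}$.
Indeed, after at most $s-2$ of the $q_i$ have been chosen, the remaining points still have total weight at least $1$.
Each tuple $(p,q_1,\dots,q_{s-1})$ occurs for at most $M$ curves, so the number of heavy incidences is at most
\[M\sum_{p\in R}\Big(\sum_{q\in R}W(p,q)\Big)^{s-1}\le M|\CP|K^{s-1}.\]

\medskip
\emph{Incidences in $Q$.}
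Here we use the standard count on the zero set of a polynomial (compare \cite{KMS}), together with B\'ezout's inequality: plane curves of degrees $\delta$ and $\delta'$ with no common component meet in at most $\delta\delta'$ points.
Let $\Gamma$ be an irreducible component of a curve $C\in\CC$.
At most $2k\deg\Gamma$ points of $\Gamma$ lie on a component of $Z(f)$ other than $\Gamma$.
Discard the incidences of $C$ with these points, and also with all points of $\Gamma$ if $|\Gamma\cap\CP|<s$.
Doing this for all $C$ and $\Gamma$ discards at most $(2k+s)d|\CC|$ incidences.

In each remaining incidence $(p,C)$ with $p\in Q$, the point $p$ lies on a unique component of $Z(f)$, and this component is contained in $C$ and has at least $s$ points of $\CP$.
So each $p\in Q$ is in at most $M$ remaining incidences.

\medskip
\emph{Counting.}
Altogether,
\[|I(\CP,\CC)|=O_s\left(dk|\CC|+\frac{M|\CP|^s}{k^{2s-2}}+M|\CP|\right),\]
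and the theorem follows by taking $k=\big\lceil(M|\CP|^s/(d|\CC|))^{1/(2s-1)}\big\rceil$.
\end{proof}

\end{document}
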